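\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CI}{{\mathcal C^\infty}}
\newcommand{\CIc}{{\mathcal C^\infty_{\mathrm c}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\title[Recovering a Lorentzian metric: a short proof]{A short proof that the Dirichlet-to-Neumann map of a semilinear wave equation determines a Lorentzian metric}
\author{Claude}
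\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inverse boundary value problem for $\Box_g u+au^4=0$ on a Lorentzian manifold with timelike boundary. We give a short proof of the theorem of Hintz, Uhlmann, and Zhai that the Dirichlet-to-Neumann map determines $g$ and $a$ up to a diffeomorphism and a conformal gauge, and we remove their convexity assumption on the boundary. The proof identifies a point with the evaluation of linear waves at that point, and matches the points of two manifolds with the same data by a positivity argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a compact connected $3$-manifold with nonempty boundary, and equip $M=\R\times N$ with a smooth Lorentzian metric
\begin{equation}\label{EqMetric}
  g=-\alpha(t,x')\,\dd t^2+\kappa(t,x'),
\end{equation}
where $\alpha>0$ and $\kappa(t,\cdot)$ is a Riemannian metric on $N$. Fix $T>0$, put $\Sigma=(0,T)\times\pa N$, and write $\nu$ for the outward unit normal to $\pa M$. Given a real, nowhere vanishing $a\in\CI(M)$ and a small real $f\in\CIc(\Sigma)$, the problem
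\begin{equation}\label{EqMain}
  \Box_g u+au^4=0,\qquad u|_{\pa M}=f,\qquad u|_{t<0}=0,
\end{equation}
with $\Box_g=\operatorname{div}_g\nabla^g$, has a unique small solution up to time $T$. The Dirichlet-to-Neumann (DN) map is $\Lambda_{g,a}f=\pa_\nu u|_\Sigma$, and the inverse problem is to find $g$ and $a$ from it.

Kurylev, Lassas, and Uhlmann \cite{KLU} discovered that a nonlinearity helps in such problems: interacting waves act as point sources, and the light observation sets of these sources determine the conformal structure. The conformal factor and the nonlinear term were treated in \cite{LUW}. Gaussian beams were used to recover a potential in \cite{FO}, and a metric, again by way of light observation sets, in \cite{FLO}. For recent results on the recovery of nonlinear terms see \cite{CLZ,HUZhang}.

The problem \eqref{EqMain} was solved by Hintz, Uhlmann, and Zhai \cite{HUZ}. They determine the jet of $g$ at the boundary, suppress reflections by scattering control, analyze the interaction of four distorted plane waves, and apply the reconstruction from boundary light observation sets in \cite{HU}. They then find an equation for the conformal factor from the subleading amplitudes of reflected Gaussian beams. Uhlmann and Zhang \cite{UZ} also use light observation sets; they treat Neumann data and derivative nonlinearities, assuming a strictly null-convex boundary but allowing conjugate points. The proof in this paper needs none of these steps.

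There are two obstructions to uniqueness \cite[\S1]{HUZ}. One may pull back $(g,a)$ by a diffeomorphism fixing the boundary. One may also pass to $(e^{-2\beta}g,e^{-\beta}a)$ if $\Box_g e^{-\beta}=0$ and $\beta$ has vanishing Cauchy data on the boundary. In addition, by finite speed of propagation the data only see the set
\[
  \U_g=\bigcup_{y,z\in\Sigma}J_g(y,z),
\]
where $J_g(y,z)$ is the intersection of the causal future of $y$ and the causal past of $z$ in $M$. We shall prove the following.

\begin{theorem}\label{ThmMain}
Let $(M,g,a)$ and $(\wt M,\wt g,\wt a)$ be as above, with $\pa N$ and $\pa\wt N$ identified. Suppose that no null-geodesic in $\U_g$ or in $\U_{\wt g}$ has conjugate points, and that $\Lambda_{g,a}=\Lambda_{\wt g,\wt a}$. Then there are a diffeomorphism $\Psi\colon\U_g\to\U_{\wt g}$ with $\Psi|_\Sigma=\mathrm{Id}$ and a function $\beta\in\CI(\U_g)$ with $\beta|_\Sigma=\pa_\nu\beta|_\Sigma=0$ such that
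\[
  \Psi^*\wt g=e^{-2\beta}g,\qquad \Psi^*\wt a=e^{-\beta}a,\qquad \Box_g e^{-\beta}=0\qquad\text{in }\U_g.
\]
If $a$ and $\wt a$ are one and the same constant, then $\beta=0$ and $\Psi$ is an isometry.
\end{theorem}

\begin{remark}
This is \cite[Theorem~1.3]{HUZ} without the assumption that the boundary is null-convex. We have made two conventions of that paper explicit. First, compactness of $N$ is not listed among its hypotheses, but is assumed in its \S3.5. Second, $\beta$ is written there as an element of $\CI(M)$, but it is constructed only on $\U_g$ (see the last paragraph of its \S4), and all conclusions concern this set. Whether $\beta$ extends past the edge of $\U_g$ is addressed neither there nor here.
\end{remark}

The idea of the proof is as follows. The DN map determines the integrals $\int a|uv|^2w\,\dd V$, where $u,v,w$ solve the linear wave equation. If $u,v$ are Gaussian beams crossing at $p$, these integrals tend, after normalization, to $a(p)w(p)$. The corresponding waves $\wt u,\wt v$ in $\wt M$ have the same Cauchy data on $\Sigma$, so propagation of singularities confines the positive density $|\wt u\wt v|^2$ to finitely many points. Thus evaluation at $p$ is a \emph{positive} combination of evaluations at points of $\wt M$. The same holds with $M$ and $\wt M$ exchanged. Since evaluations are linearly independent and positive terms cannot cancel, each combination has just one term. This defines $\Psi$, and the rest follows by comparing $2$-jets of waves.

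The closest work in method is that of Lassas, Liimatainen, Potenciano-Machado, and Tyni \cite{LLPT}, who recover $a$ when the metric is \emph{known}, without convexity of the boundary. The use of $|uv|^2$ as an approximate delta function, and the separation of finitely many points by Gaussian beams, are taken from there. Representing a point by the values of all solutions at it, and using solutions as coordinates, is the idea of the Poisson embedding of Lassas, Liimatainen, and Salo \cite{LLS} for elliptic equations. What we add is the comparison of two unknown manifolds in Section~\ref{SecManifold}.

The paper is organized as follows. In Section~\ref{SecLinear} we linearize the DN map and collect what we need about null-geodesics and Gaussian beams. In Section~\ref{SecManifold} we construct $\Psi$. In Section~\ref{SecMetric} we determine the metric and the coefficient $a$.

\section{Linear waves}\label{SecLinear}

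The hypotheses of Theorem~\ref{ThmMain} are in force from now on. They are symmetric, so every statement also holds with $M$ and $\wt M$ exchanged. Objects belonging to $\wt M$ carry a tilde, and $\U=\U_g$, $\wt\U=\U_{\wt g}$. We write $\dd V$ and $\dd S$ for the volume densities of $M$ and $\Sigma$.

\subsection{Linearization of the DN map}

Put $M_T=[0,T]\times N$. We use the standard solvability of the mixed problem \cite[Theorem~24.1.1]{Hor}: if $k\geq0$ and the data $h,f$ vanish for $t\leq s$, where $s>0$, then $\Box_g u=h$, $u|_{\pa M}=f$ has a unique solution on $M_T$ which vanishes for $t\leq s$, and
\begin{equation}\label{EqEnergy}
  \|u\|_{H^{k+1}(M_T)}\leq C\bigl(\|h\|_{H^k(M_T)}+\|f\|_{H^{k+1}([0,T]\times\pa N)}\bigr).
\end{equation}
The solution up to any given time depends only on the data up to that time. When $f=0$ we write $u=Qh$. The same statements hold with time reversed.

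A smooth complex solution of $\Box_g u=0$ on $M_T$ is a \emph{forward wave} if it vanishes near $t=0$, and a \emph{backward wave} if it vanishes near $t=T$. A wave of either kind is determined by its boundary values. To a forward wave $u$ and a backward wave $w$ we associate the forward wave $\wt u$ and the backward wave $\wt w$ on $\wt M_T$ with
\begin{equation}\label{EqTilde}
  \wt u=u,\qquad \wt w\,\dd\wt S=w\,\dd S\qquad\text{on }\Sigma.
\end{equation}
These correspondences are linear bijections and commute with complex conjugation.

\begin{lemma}\label{LemmaId}
For all forward waves $u,v$ and backward waves $w$,
\begin{gather}
  \pa_\nu u=\pa_{\wt\nu}\wt u,\qquad \pa_\nu w\,\dd S=\pa_{\wt\nu}\wt w\,\dd\wt S\qquad\text{on }\Sigma,\label{EqNeumann}\\
  \int_{M_T}a\,|uv|^2w\,\dd V=\int_{\wt M_T}\wt a\,|\wt u\wt v|^2\wt w\,\dd\wt V.\label{EqId}
\end{gather}
\end{lemma}

\begin{proof}
Let $u$ be real, with boundary value $f\in\CIc(\Sigma)$. The solution of \eqref{EqMain} with data $\eps f$ satisfies $u_\eps=\eps u-Q(au_\eps^4)$. By \eqref{EqEnergy} and the contraction principle in the algebra $H^3(M_T)$, we have $u_\eps=\eps u-\eps^4Q(au^4)+\cO(\eps^7)$ in $H^3$. Equality of the DN maps therefore gives
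\[
  \pa_\nu u=\pa_{\wt\nu}\wt u,\qquad \pa_\nu Q(au^4)=\pa_{\wt\nu}\wt Q(\wt a\wt u^4)\qquad\text{on }\Sigma.
\]
Cutting off boundary values near $t=T$, we obtain this for all real forward waves. By Green's formula,
\[
  \int_\Sigma u\,\pa_\nu w\,\dd S=\int_\Sigma w\,\pa_\nu u\,\dd S,\qquad
  \int_{M_T}au^4w\,\dd V=\int_\Sigma w\,\pa_\nu Q(au^4)\,\dd S,
\]
and both right-hand sides are the same for $M$ and $\wt M$. The first formula yields the rest of \eqref{EqNeumann}, as $u|_\Sigma$ is arbitrary. Polarizing the second and extending it complex linearly, we may replace $u^4$ by $u\bar uv\bar v$. This gives \eqref{EqId}.
\end{proof}

\subsection{Geometry of the extended manifold}

Let $N_1$ be the double of $N$, and extend $g$ to a smooth metric of the form \eqref{EqMetric} on $M_1=\R\times N_1$. The extensions of $g$ and $\wt g$ need not be related in any way. Since $N_1$ is closed, $M_1$ is globally hyperbolic, and $t$ takes all real values along each inextendible null-geodesic.

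Chronological and causal futures and pasts $I^\pm$, $J^\pm$ will be taken in $M_1$. We recall from \cite[Chapter~14]{ONeill} that the sets $I^\pm$ are open, that $J^\pm(K)$ is closed for compact $K$, that $I^\pm(J^\pm(K))=J^\pm(I^\pm(K))=I^\pm(K)$, and that each point of $J^\pm(p)\setminus I^\pm(p)$ lies on a null-geodesic through $p$.

Points of $\Sigma$ can be moved within $\Sigma$ in both time directions, so $J^\pm(\Sigma)=I^\pm(\Sigma)$. A causal curve from $\Sigma$ to a point of $M$ stays in $M$ after its last contact with $\pa M$, and similarly with time reversed. Hence
\[
  \U=M\cap I^+(\Sigma)\cap I^-(\Sigma).
\]
Thus $\U$ is open in $M$ and contains $\Sigma$. It contains every causal curve in $M$ whose endpoints it contains, so each of its components meets $\Sigma$. For $s>0$ put
\[
  J_s=J^+([s,\infty)\times\pa N).
\]
These are closed subsets of $I^+(\Sigma)$, and their interiors cover $I^+(\Sigma)$.

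For $\phi\in\CIc(M_1)$ there is a smooth solution $G\phi$ of $\Box_g G\phi=\phi$ supported in $J^-(\supp\phi)$, see \cite[\S3.4]{BGP}. If $\phi$ is supported in $t<T$ and $u$ is a forward wave, Green's formula gives
\begin{equation}\label{EqGreen}
  \int_{M_T}u\phi\,\dd V=\int_\Sigma\bigl(u\,\pa_\nu G\phi-G\phi\,\pa_\nu u\bigr)\,\dd S.
\end{equation}
So if $u$ vanishes for $t\leq s$, then $\supp u\subset J_s$. In the same way, a backward wave is supported in $I^-(\Sigma)$. Consequently,
\begin{equation}\label{EqCompact}
  J_s\cap\supp w\ \text{ is a compact subset of $\U$ for every backward wave $w$ and all $s>0$.}
\end{equation}

Let $p\in\U$. Each element of the $2$-sphere $\mathbb S_p$ of null lines in $T_pM$ determines an inextendible null-geodesic of $M_1$. Intersect it with $(0,T)\times N$, and call the connected component containing $p$ a \emph{ray} through $p$. A ray is \emph{regular} if it is nowhere tangent to $\Sigma$. It then meets $\Sigma$ only at its endpoints, so at most twice. A regular ray is \emph{incoming} if it begins on $\Sigma$, and \emph{outgoing} if it ends on $\Sigma$. The next lemma is the only place where we use the absence of conjugate points.

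\begin{lemma}\label{LemmaRays}
Let $p\in\U\cap J_{2s}$, and let $E\subset M$ have $2$-dimensional Hausdorff measure zero. For a set of directions of positive measure in $\mathbb S_p$, the ray through $p$ is incoming, begins in $t>s$, and is disjoint from $(E\cap\U)\setminus\{p\}$. For another set of positive measure, it is outgoing and disjoint from $(E\cap\U)\setminus\{p\}$.
\end{lemma}

\begin{proof}
The open set $I^-(p)$ meets $\pa M\cap\{t>s\}$, so it contains a point $(t_0,z)$ with $t_0>s$ and $z\notin N$. Let $t_1\geq t_0$ be maximal with $(t_1,z)\in J^-(p)$. Then $(t_1,z)\notin I^-(p)$, so this point lies on a null-geodesic through $p$. That geodesic and all nearby ones are outside $M$ at time $t_1$. Hence an open set of rays through $p$ begin on $\Sigma\cap\{t>s\}$. Likewise, since $I^+(p)$ meets $\Sigma$, an open set of rays end on $\Sigma$. It remains to show that almost every ray is regular and avoids $(E\cap\U)\setminus\{p\}$.

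Let $\Omega$ be the open subset of the null cone in $T_pM\setminus\{0\}$ on which the exponential map $\exp_p$ of $M_1$ is defined and has invertible differential. Let $\pi\colon\Omega\to\mathbb S_p$ be the projection. If $x\neq p$ is a point of $\U$ on a ray through $p$, then the segment between $p$ and $x$ lies in $\U$. So $x=\exp_pX$ with $X\in\Omega$, and $\pi(X)$ is the direction of the ray. Since $\exp_p|_\Omega$ is an immersion, the preimage of $E$ in $\Omega$ has $2$-dimensional measure zero, and so does its image under $\pi$.

By the Gauss lemma, the differential of $\exp_p$ maps $T_X\Omega$ onto a null hyperplane, which is transversal to any timelike hyperplane. Thus $Y=\Omega\cap\exp_p^{-1}(\Sigma)$ is a smooth surface. If a ray is tangent to $\Sigma$ at $\exp_pX$, $X\in Y$, then $X$ is a critical point of $\pi|_Y$. By Sard's theorem, such rays have measure zero. If $p\in\Sigma$, we also discard the circle of directions tangent to $\Sigma$ at $p$.
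\end{proof}

\subsection{Gaussian beams and separation of points}

We recall Ralston's construction \cite{Ralston}, carried to infinite order by Borel summation. Let $\sigma$ be a compact null-geodesic segment in $M_1$, and let $p\in\sigma$. On any sufficiently thin tube around $\sigma$ there are functions
\[
  U_\lambda=e^{\mathrm i\lambda\varphi}A_\lambda,\quad\lambda\in\mathbb N,\qquad\text{with}\qquad \Box_gU_\lambda=\cO(\lambda^{-\infty})\ \text{in }\CI.
\]
The phase is smooth, with $\varphi=0$ and $\dd\varphi=\dot\sigma^\flat$ on $\sigma$, and $\operatorname{Im}\varphi>0$ off $\sigma$. The amplitudes $A_\lambda$ are bounded in $\CI$, vanish near the lateral boundary of the tube, and satisfy $A_\lambda(p)=1$.

Let $\gamma$ be an incoming ray through $p$ which begins in $t>s$. Take for $\sigma$ a slight prolongation of $\gamma$ at both ends, so that the tube lies in $t>s$ and its two ends lie outside $M_T$. Then $U_\lambda$ extends by zero to a smooth function on $M_T$, and $u_\lambda=U_\lambda-Q\Box_gU_\lambda$ is a forward wave vanishing for $t\leq s$. By \eqref{EqEnergy},
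\begin{equation}\label{EqBeam}
  u_\lambda=e^{\mathrm i\lambda\varphi}A_\lambda+\cO(\lambda^{-\infty})\quad\text{in }\CI(M_T).
\end{equation}
We call $u_\lambda$ the \emph{beam} along $\gamma$. It tends to $1$ at $p$, and is $\cO(\lambda^{-\infty})$ with all derivatives on compact subsets of $((0,T)\times N)\setminus\gamma$. In the same way, an outgoing ray carries a beam $w_\lambda$ of backward waves.

\begin{lemma}\label{LemmaSep}\
\begin{enumerate}
\item Backward waves take arbitrary prescribed values on any finite subset of $\U$.
\item Let $p\in\U$, and let $L$ be a differential operator of order at most $2$ with $Lw(p)=0$ for all backward waves $w$. Then $L$ agrees at $p$ with a multiple of $\Box_g$. In particular, the $1$-jet of a backward wave at $p$ can be prescribed arbitrarily.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{LemmaRays}, each point of the finite set lies on an outgoing ray that misses the others. The beam along it tends to $1$ at this point and to $0$ at the others. So the space of attainable values is dense, hence everything.

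(2) Suppose that $L$ has exact order $k$ at $p$, with principal symbol $\ell$. For the beam along an outgoing ray through $p$, \eqref{EqBeam} gives
\[
  0=Lw_\lambda(p)=\lambda^k\ell(\dd\varphi(p))+\cO(\lambda^{k-1}).
\]
Thus $\ell$ vanishes on a set of null lines of positive measure, and by analyticity on the whole null cone. Hence $k=2$ and $\ell$ is a multiple of the dual metric. After subtracting a multiple of $\Box_g$ we are left with an operator of order at most $1$ at $p$, which vanishes at $p$ by the same argument.
\end{proof}

\section{Determination of the manifold}\label{SecManifold}

In this section we construct $\Psi$. In \S\ref{SsLoc} we locate the waves in $\wt M$ that correspond to a beam in $M$. In \S\ref{SsPoint} we multiply two beams to obtain a point source, and in \S\ref{SsMatch} we match the points of $\U$ and $\wt\U$.

\subsection{Localization in the second manifold}\label{SsLoc}

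Let $\gamma$ be an incoming ray in $M$. For $y\in\gamma\cap\Sigma$, let $\eta_y$ be the restriction of $\dot\gamma^\flat$ to $T_y\Sigma$. It is nonzero, since the conormal of $\Sigma$ is spacelike. For the same reason, at most two $\wt g$-null covectors at $y$ restrict to $\eta_y$. We call the inextendible null-geodesics of $\wt M_1$ determined by these covectors the \emph{companions} of $\gamma$. There are at most four of them. Let $\Gamma(\gamma)\subset\wt M_1$ be the closed set consisting of the companions and the points of $\gamma\cap\Sigma$.

\begin{lemma}\label{LemmaLoc}
If $u_\lambda$ is the beam along $\gamma$, then $\|\wt u_\lambda\|_{L^2(K)}=\cO(\lambda^{-\infty})$ for every compact set $K\subset\wt\U\setminus\Gamma(\gamma)$.
\end{lemma}

\begin{proof}
We sum the waves into one distribution, to which the usual propagation theorem applies. Fix $k\in\mathbb N$. For $b=(b_\lambda)\in\ell^1$, consider
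\[
  f=\sum_\lambda b_\lambda\lambda^k u_\lambda|_\Sigma,\qquad
  f'=\sum_\lambda b_\lambda\lambda^k\pa_\nu u_\lambda|_\Sigma,\qquad
  Z=\sum_\lambda b_\lambda\lambda^k\wt u_\lambda,
\]
where $\wt u_\lambda$ is extended by zero to $\wt M_1\cap\{t<T\}$.

Away from $\gamma\cap\Sigma$, the first two series converge in $\CI$. At $y\in\gamma\cap\Sigma$ we have $\dd(\varphi|_\Sigma)=\eta_y\neq0$. So by \eqref{EqBeam} and nonstationary phase \cite[Theorem~7.7.1]{Hor}, the Cauchy data of $u_\lambda$ are $\cO(\lambda^{-\infty})$ when paired with any test function on $\Sigma$. Moreover, for $\eta$ outside a given conic neighborhood of $\R\eta_y$, we have $|\lambda\,\dd(\varphi|_\Sigma)-\eta|\geq C^{-1}(\lambda+|\eta|)$ near $y$ in local coordinates. For such $\eta$ the Fourier transforms of the Cauchy data, cut off near $y$, are therefore $\cO((\lambda+|\eta|)^{-\infty})$. Hence $f,f'$ are distributions with
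\begin{equation}\label{EqWF}
  \WF(f)\cup\WF(f')\subset\{(y,r\eta_y)\colon y\in\gamma\cap\Sigma,\ r\neq0\}.
\end{equation}

By \eqref{EqTilde} and \eqref{EqNeumann}, $\wt u_\lambda$ has the same Cauchy data on $\Sigma$ as $u_\lambda$. Formula \eqref{EqGreen} for $\wt M$ thus shows that $\langle\wt u_\lambda,\phi\rangle=\cO(\lambda^{-\infty})$ for every test function $\phi$. So $Z$ is a distribution, it vanishes for $t<0$, and $\langle Z,\phi\rangle$ is continuous in $b\in\ell^1$. By Green's formula,
\begin{equation}\label{EqLayer}
  \langle\Box_{\wt g}Z,\phi\rangle=\int_\Sigma\bigl(f\,\pa_{\wt\nu}\phi-f'\phi\bigr)\,\dd\wt S.
\end{equation}
This is the sum of a double and a single layer on $\Sigma$. Its wave front set consists of covectors over $\Sigma$ whose restriction to $T\Sigma$ is zero or lies in the set \eqref{EqWF}, see \cite[Theorem~8.2.9]{Hor}. Thus every null covector in $\WF(\Box_{\wt g}Z)$ belongs to a companion of $\gamma$.

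Let $x\in\wt M_1\cap\{t<T\}$ with $x\notin\Gamma(\gamma)$. Every null bicharacteristic passing over $x$ misses $\WF(\Box_{\wt g}Z)$ and reaches $t<0$, where $Z=0$. By H\"ormander's theorem \cite[Theorem~26.1.1]{Hor}, $\WF(Z)\setminus\WF(\Box_{\wt g}Z)$ is invariant under the null bicharacteristic flow. Hence $\WF(Z)$ contains no null covector at $x$. At all other covectors $\Box_{\wt g}$ is elliptic. Since $f,f'$ are smooth off $\gamma\cap\Sigma$, \eqref{EqLayer} shows that $\Box_{\wt g}Z\in H^{-2}$ near $x$, so microlocal elliptic regularity gives $Z\in L^2$ near $x$.

Let $O$ be a relatively compact open neighborhood of $K$ in $(\wt M_1\cap\{t<T\})\setminus\Gamma(\gamma)$. We have shown that $b\mapsto Z|_O$ maps $\ell^1$ to $L^2(O)$ and has closed graph. It is therefore bounded. Taking for $b$ the unit vectors gives $\lambda^k\|\wt u_\lambda\|_{L^2(O)}\leq C_k$.
\end{proof}

\subsection{Construction of point sources}\label{SsPoint}

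\begin{prop}\label{PropPoint}
Let $p\in\U\cap J_{2s}$. There are forward waves $u_\lambda,v_\lambda$ vanishing for $t\leq s$, numbers $m_\lambda>0$, and a finite set $P\subset\wt\U$, such that the positive measures
\[
  \mu_\lambda=m_\lambda^{-1}|u_\lambda v_\lambda|^2\,\dd V,\qquad
  \wt\mu_\lambda=m_\lambda^{-1}|\wt u_\lambda\wt v_\lambda|^2\,\dd\wt V
\]
have the following properties as $\lambda\to\infty$:
\begin{enumerate}
\item $\int\phi\,\dd\mu_\lambda\to\phi(p)$ for all continuous $\phi$ with compact support in $\U$;
\item $\wt\mu_\lambda(K)\to0$ for all compact $K\subset\wt\U\setminus P$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{LemmaRays}, there is an incoming ray $\gamma$ through $p$ which begins in $t>s$. The set $E=\gamma\cup(\Gamma(\gamma)\cap\Sigma)$ is contained in finitely many smooth curves. The same lemma therefore gives infinitely many such rays $\gamma'$ with $\gamma'\cap E\cap\U=\{p\}$.

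A common companion of $\gamma$ and $\gamma'$ would have to arise from a point of $\gamma'\cap\Sigma$. This point would lie in $E$, and so be $p$. In that case $\dot\gamma'^\flat|_{T_p\Sigma}$ lies on one of at most four lines determined by $\gamma$, which leaves only finitely many possibilities for $\gamma'$. So we can choose $\gamma'$ to have no companion in common with $\gamma$.

Two distinct null-geodesics meet only finitely often in $0\leq t\leq T$: parametrized by $t$, they would have the same position and velocity at an accumulation point of intersections. Hence $P=\Gamma(\gamma)\cap\Gamma(\gamma')\cap\wt\U$ is finite.

Let $u_\lambda,v_\lambda$ be the beams along $\gamma,\gamma'$, and let $m_\lambda$ be the integral of $|u_\lambda v_\lambda|^2$ over a fixed compact neighborhood of $p$ in $\U$. Both beams tend to $1$ at $p$ and have gradients $\cO(\lambda)$, so $m_\lambda\geq C^{-1}\lambda^{-4}$ for large $\lambda$. On the other hand, $\gamma\cap\gamma'\cap\U=\{p\}$, so $u_\lambda v_\lambda=\cO(\lambda^{-\infty})$ on compact subsets of $\U\setminus\{p\}$. This proves (1).

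For (2), write $K$ as a union of two compact sets, one missing $\Gamma(\gamma)$ and the other missing $\Gamma(\gamma')$. On each of them one of $\wt u_\lambda,\wt v_\lambda$ is $\cO(\lambda^{-\infty})$ in $L^2$ by Lemma~\ref{LemmaLoc}. The other is $\cO(\lambda^3)$ in $L^\infty$ by \eqref{EqEnergy} and Sobolev embedding.
\end{proof}

\subsection{Matching of points}\label{SsMatch}

For $p\in\U$ and $q\in\wt\U$, define linear functionals on the space of backward waves by
\[
  \ev_p(w)=a(p)w(p),\qquad \wt\ev_q(w)=\wt a(q)\wt w(q).
\]
Since $a$ and $\wt a$ do not vanish, each of the families $(\ev_p)$ and $(\wt\ev_q)$ is linearly independent by Lemma~\ref{LemmaSep}(1).

\begin{prop}\label{PropMatch}
For each $p\in\U$ there is exactly one point $\Psi(p)\in\wt\U$ such that $\wt\ev_{\Psi(p)}$ is a multiple of $\ev_p$. The map $\Psi\colon\U\to\wt\U$ is a bijection, $\Psi|_\Sigma=\mathrm{Id}$, and
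\begin{equation}\label{EqProper}
  \Psi(\U\cap J_{2s})\subset\wt J_s,\qquad \Psi^{-1}(\wt\U\cap\wt J_{2s})\subset J_s\qquad(s>0).
\end{equation}
\end{prop}

\begin{proof}
Let $p\in\U\cap J_{2s}$, and apply Proposition~\ref{PropPoint}. The measures $\mu_\lambda$ and $\wt\mu_\lambda$ are supported in $J_s$ and $\wt J_s$. Let $q_1,\ldots,q_n$ be the points of $P\cap\wt J_s$. By Lemma~\ref{LemmaSep}(1) there is a real backward wave $w_0$ with $\wt a\wt w_0=2$ at these points. Choose disjoint compact neighborhoods $B_k\subset\wt\U$ of the $q_k$ on which $\wt a\wt w_0\geq1$. For every backward wave $w$, the identity \eqref{EqId}, the compactness statement \eqref{EqCompact}, and Proposition~\ref{PropPoint} give
\[
  \ev_p(w)=\lim_{\lambda\to\infty}\int aw\,\dd\mu_\lambda=\lim_{\lambda\to\infty}\sum_{k=1}^n\int_{B_k}\wt a\wt w\,\dd\wt\mu_\lambda.
\]
Taking $w=w_0$ shows that the masses $\wt\mu_\lambda(B_k)$ are bounded. Along a subsequence they have limits $\omega_k\geq0$, and then $\wt\mu_\lambda|_{B_k}\to\omega_k\delta_{q_k}$ by Proposition~\ref{PropPoint}(2). Discarding the terms with $\omega_k=0$, we get
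\begin{equation}\label{EqPositive}
  \ev_p=\sum_k\omega_k\,\wt\ev_{q_k},\qquad \omega_k>0,\quad q_k\in\wt\U\cap\wt J_s.
\end{equation}
The sum is not empty, since $\ev_p\neq0$.

Exchanging $M$ and $\wt M$, we can in turn write each $\wt\ev_{q_k}$ as a finite sum $\sum_j\omega_{kj}\ev_{p_{kj}}$ with $\omega_{kj}>0$ and $p_{kj}\in\U$. Thus
\[
  \ev_p=\sum_{k,j}\omega_k\omega_{kj}\,\ev_{p_{kj}}.
\]
All coefficients are positive, so linear independence forces $p_{kj}=p$ for all $k,j$. Hence each $\wt\ev_{q_k}$ is a multiple of $\ev_p$. By linear independence again, only one point of $\wt\U$ can have this property. This defines $\Psi(p)\in\wt J_s$. The same construction with $M$ and $\wt M$ exchanged gives the inverse of $\Psi$. Finally, $\Psi|_\Sigma=\mathrm{Id}$ by \eqref{EqTilde}.
\end{proof}

There is thus a nowhere vanishing real function $c$ on $\U$ such that
\begin{equation}\label{EqIntertwine}
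  w=c\,\Psi^*\wt w\quad\text{on $\U$, for all backward waves $w$.}
\end{equation}

\begin{lemma}\label{LemmaSmooth}
The map $\Psi$ is a diffeomorphism, and $c$ is smooth.
\end{lemma}

\begin{proof}
Let $p_n\to p$ in $\U$. Choose $s$ so that $p$ is in the interior of $J_{2s}$, and a backward wave $w$ with $w(p)\neq0$. By \eqref{EqProper} and \eqref{EqIntertwine}, the points $\Psi(p_n)$ eventually lie in $\wt J_s\cap\supp\wt w$, a compact subset of $\wt\U$. Let $q$ be one of their limit points. For any two backward waves we have $w_1(p_n)\wt w_2(\Psi(p_n))=w_2(p_n)\wt w_1(\Psi(p_n))$. Passing to the limit shows that $\wt\ev_q$ is a multiple of $\ev_p$, so $q=\Psi(p)$. Thus $\Psi$ is continuous.

By Lemma~\ref{LemmaSep}(2), there are real backward waves $w_0,\ldots,w_4$ such that $\wt w_0(\Psi(p))\neq0$ and the quotients $\wt w_j/\wt w_0$, $1\leq j\leq4$, have independent differentials at $\Psi(p)$. These quotients are local coordinates, also when $\Psi(p)\in\Sigma$. By continuity and \eqref{EqIntertwine}, $\Psi$ is given near $p$ in these coordinates by the smooth functions $w_j/w_0$. So $\Psi$ is smooth, and so is $c=w_0/\Psi^*\wt w_0$. By symmetry, $\Psi^{-1}$ is smooth as well.
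\end{proof}

\section{Determination of the metric and the nonlinearity}\label{SecMetric}

In this section we complete the proof of Theorem~\ref{ThmMain}. We identify $\wt\U$ with $\U$ by means of $\Psi$, so that \eqref{EqIntertwine} reads $w=c\wt w$.

\subsection{The conformal class and the conformal factor}

The operator $\phi\mapsto\Box_{\wt g}(c^{-1}\phi)$ annihilates all backward waves on $\U$. By Lemma~\ref{LemmaSep}(2), it is a multiple of $\Box_g$ at each point. So for some function $r$ and all $\phi$,
\begin{equation}\label{EqOperators}
  \Box_{\wt g}\phi=r\,c^{-1}\Box_g(c\phi)=r\bigl(\Box_g\phi+2c^{-1}\langle\dd c,\dd\phi\rangle_g+c^{-1}(\Box_gc)\phi\bigr).
\end{equation}
The second order terms give $\wt g^{-1}=rg^{-1}$. Thus $r$ is smooth, and it is positive because $g$ and $\wt g$ have the same signature. Write $r=e^{2\beta}$, so that $\wt g=e^{-2\beta}g$. In four dimensions this implies
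\[
  \Box_{\wt g}\phi=e^{2\beta}\bigl(\Box_g\phi-2\langle\dd\beta,\dd\phi\rangle_g\bigr).
\]
Comparing with \eqref{EqOperators}, we find
\[
  c^{-1}\dd c=-\dd\beta,\qquad \Box_gc=0.
\]

On $\Sigma$ we have $\dd\wt S=c\,\dd S$ by \eqref{EqTilde}, and $\wt\nu=e^\beta\nu$. The second identity in \eqref{EqNeumann} therefore becomes
\[
  \pa_\nu w=c\,e^\beta\pa_\nu(c^{-1}w)=e^\beta(\pa_\nu w+w\,\pa_\nu\beta)\quad\text{on }\Sigma.
\]
The $1$-jet of $w$ at a point of $\Sigma$ is arbitrary, so $\beta=\pa_\nu\beta=0$ on $\Sigma$. Then $\dd\wt S=\dd S$, and so $c=1$ on $\Sigma$. The function $ce^\beta$ is locally constant, and each component of $\U$ meets $\Sigma$. Hence $c=e^{-\beta}$, and in particular $\Box_ge^{-\beta}=0$ in $\U$.

\subsection{The nonlinearity}

We first check that forward waves transform like backward ones. Let $u$ be a forward wave vanishing for $t\leq 2s$, and put $D=u-e^{-\beta}\wt u$ on $\U$. Then $\Box_gD=0$ by \eqref{EqOperators}. Moreover, $D=\pa_\nu D=0$ on $\Sigma$ by \eqref{EqTilde} and \eqref{EqNeumann}, and $D$ is supported in $J_s$ by \eqref{EqProper}. For $\phi\in\CIc(\U\setminus\Sigma)$, the set $M\cap J_s\cap J^-(\supp\phi)$ is a compact subset of $\U$. So Green's formula applies and gives
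\[
  \int_\U D\phi\,\dd V=\int_\U D\,\Box_gG\phi\,\dd V=0.
\]
Hence $\wt u=e^\beta u$ in $\U$.

By \eqref{EqCompact}, both integrands in \eqref{EqId} have compact support in $\U$. Inserting $\wt u=e^\beta u$, $\wt v=e^\beta v$, $\wt w=e^\beta w$, and $\dd\wt V=e^{-4\beta}\dd V$, we obtain
\[
  \int_\U(a-e^\beta\wt a)\,|uv|^2w\,\dd V=0.
\]
Given $p\in\U$, take $w$ with $w(p)\neq0$, and take for $u,v$ the waves $u_\lambda,v_\lambda$ of Proposition~\ref{PropPoint}. Dividing by $m_\lambda$ and letting $\lambda\to\infty$ gives $a(p)=e^{\beta(p)}\wt a(p)$. Thus $\wt a=e^{-\beta}a$ in $\U$. If $a$ and $\wt a$ are the same constant, this forces $\beta=0$. Theorem~\ref{ThmMain} is proved. \qed

\end{document}
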